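\documentclass{article}
\usepackage{amsmath,amsfonts,latexsym,hyperref}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{remarks}
 {\begin{trivlist}\item[]{\bf Remarks.}}
 {\end{trivlist}}
\newenvironment{proof}
 {\begin{trivlist}\item[]{\bf Proof.}}
 {\hfill$\Box$\end{trivlist}}
\newcommand{\me}{{\mathbb E}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\cF}{{\mathcal F}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{A MARTINGALE PROOF OF THE MITTAG--LEFFLER SCALING LIMIT FOR THE
BOLTHAUSEN--SZNITMAN COALESCENT}
\begin{abstract}
   Let $N_t^{(n)}$ be the number of blocks at time $t$ in the
   Bolthausen--Sznitman $n$-coalescent. A theorem of M\"ohle asserts that
   $(N_t^{(n)}/n^{e^{-t}})_{t\ge 0}$ converges weakly in the Skorohod space to
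   the Mittag--Leffler process. A short proof is given. It rests on the
   observation that, with $h(k):=\sum_{j<k}1/j$, the quantity
   $e^th(N_t^{(n)})-h(n)$ is a martingale both in $n$ and in $t$. Doob's
   inequality then shows that the convergence even holds almost surely,
   uniformly on bounded time intervals. No tightness criterion and no
   convergence theorem for semigroups or generators is needed.

   \vspace{2mm}

   \noindent Keywords: almost sure convergence; block counting process;
   Bolthausen--Sznitman coalescent; harmonic numbers; martingale;
   Mittag--Leffler process

   \vspace{2mm}

   \noindent 2020 Mathematics Subject Classification:
   Primary 60J90; 60F17 Secondary 60F15; 60G44
\end{abstract}

\subsection{Introduction and main results} \label{intro}
The Bolthausen--Sznitman coalescent \cite{bolthausensznitman,pitman} is a
process $\Pi=(\Pi_t)_{t\ge 0}$ of partitions of $\nz:=\{1,2,\ldots\}$ which
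starts from the partition into singletons. For each $n\in\nz$ its restriction
$\Pi^{(n)}$ to $\{1,\ldots,n\}$ is a right continuous Markov chain with the
following dynamics. When $i$ blocks are present and $1\le j<i$, any given
$i-j+1$ of them merge into one, leaving $j$ blocks, at the rate
\begin{equation} \label{rates}
   \lambda(i,j)\ :=\ \int_0^1 x^{i-j-1}(1-x)^{j-1}\,{\rm d}x
   \ =\ \frac{(i-j-1)!\,(j-1)!}{(i-1)!}.
\end{equation}
A partition with $i$ blocks is thus left at the total rate
$\sum_{j<i}\binom{i}{j-1}\lambda(i,j)=\sum_{j<i}i/((i-j)(i-j+1))=i-1$.
Write $N_t^{(n)}$ for the number of blocks of $\Pi_t^{(n)}$, put
$E:=[0,\infty)$ and consider the scaled block counting process
$X^{(n)}=(X_t^{(n)})_{t\ge 0}$ given by
\[
   X_t^{(n)}\ :=\ \frac{N_t^{(n)}}{n^{e^{-t}}},\qquad n\in\nz,\ t\ge 0.
\]
M\"ohle \cite[Theorem 1.1]{moehle} proved that $X^{(n)}$ converges in
distribution in the Skorohod space $D_E[0,\infty)$ to the Mittag--Leffler
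process, whose definition is recalled in Section \ref{mittag}. The purpose of
this note is to give a simple proof of that theorem. The argument delivers it in
the following stronger form.

\begin{theorem} \label{main}
   On the probability space of $\Pi$ there is a Mittag--Leffler process
   $X=(X_t)_{t\ge 0}$ such that, almost surely,
   \[
      \lim_{n\to\infty}\,\sup_{0\le t\le u}|X_t^{(n)}-X_t|\ =\ 0
      \qquad\mbox{for all }u\in[0,\infty).
   \]
   In particular, $X^{(n)}\to X$ in distribution in $D_E[0,\infty)$ as
   $n\to\infty$.
\end{theorem}

\begin{remarks}
   1. The proof in \cite{moehle} obtains moments from the spectral decomposition
   of \cite{moehlepitters} and then establishes uniform convergence of the
   transition operators. Kukla and M\"ohle \cite{kuklamoehle} gave a shorter
   semigroup proof based on the time-space process. M\"ohle and Vetter
   \cite{moehlevetter} proved convergence of the generators, on the logarithmic
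   scale and for a larger class of coalescents. All three proofs reach the path
   space through the approximation theory for Feller processes
   \cite[Chapter 4]{ethierkurtz}. Here this step is an application of Doob's
   $L^2$ inequality, and the existence of the limiting process is a by-product.
   On the other hand, the argument is tied to the particular rates (\ref{rates}).

   2. For a fixed $t$ the almost sure convergence of $X_t^{(n)}$ is known, see
   Pitman \cite[Theorem 3.8]{pitmanbook}. Baur and Bertoin
   \cite[Theorem 2]{baurbertoin} studied these limits, including their Markov
   property, as the weights of the root cluster of an infinite recursive tree
   whose edges are removed at exponential times. At the end of Section 3.1 of
   the arXiv version of \cite{baurbertoin} they ask whether, almost surely, the
   weights exist for all $t$ at once and form a c\`adl\`ag path. In the
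   construction of $\Pi$ due to Goldschmidt and Martin \cite{goldschmidtmartin},
   $N_t^{(n)}$ is the number of vertices $j\le n$ in the root cluster at time
   $t$. Hence Theorem \ref{main} answers both questions affirmatively.
\end{remarks}

Section \ref{mittag} describes the limit. Section \ref{moment} determines the
effect of adding one individual to the sample and deduces a martingale and a
moment formula. The theorem is proved in Section \ref{proofs}. Earlier sources of
the ingredients are named where they occur, but no result from the works discussed
in the remarks is used.

\subsection{The Mittag--Leffler process} \label{mittag}
For $t\ge 0$ let $\eta_t$ have the Mittag--Leffler distribution with parameter
$e^{-t}$, that is, the distribution on $E$ with moments
\begin{equation} \label{mlmoments}
   \me(\eta_t^m)\ =\ \frac{m!}{\Gamma(1+me^{-t})},\qquad m\in\nz.
\end{equation}
These moments are $O(m!)$ and therefore determine the distribution. Following
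\cite{moehle}, a {\em Mittag--Leffler process} is a Markov process $X$ with paths
in $D_E[0,\infty)$, initial value $X_0=1$ and transition operators
\begin{equation} \label{semigroup}
   T_tf(x)\ =\ \me(f(x^{e^{-t}}\eta_t)),\qquad t\ge 0,\ x\in E,
\end{equation}
acting on bounded measurable functions $f:E\to\rz$. These requirements fix the
finite-dimensional distributions of $X$, and hence its law on $D_E[0,\infty)$.

\subsection{Martingale and moment calculations} \label{moment}
Let $\cF_t^{(n)}:=\sigma(\Pi_s^{(n)}:s\le t)$. These $\sigma$-algebras increase
in $n$ and in $t$. Let $\cF_t$ be generated by all $\cF_t^{(n)}$, $n\in\nz$, and
the null sets. We use the Markov property of the coalescent in the form
\begin{equation} \label{markov}
   \me(g(N_{s+t}^{(n)})\,|\,\cF_s)\ =\ \me(g(N_t^{(k)}))
   \quad\mbox{on }\{N_s^{(n)}=k\},\qquad g:\nz\to\rz.
\end{equation}
Indeed, the rates (\ref{rates}) ignore block sizes. So for every $l\ge n$, given
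$\cF_s^{(l)}$, the blocks of $\Pi_s^{(l)}$, ordered by their least elements, merge
like the individuals of a new coalescent, and those which meet $\{1,\ldots,n\}$
are the first $k$.

The first lemma is the rule for opening a new table in the Chinese restaurant
process with parameters $(e^{-t},0)$, which is known to describe $\Pi_t$
\cite{bolthausensznitman,pitman}. A derivation from recursive trees, due to
Schweinsberg, appears in \cite[Section 2.3]{goldschmidtmartin}. We read the rule
directly off the rates.

\begin{lemma} \label{add}
   For $n\in\nz$ and $t\ge 0$ the difference $N_t^{(n+1)}-N_t^{(n)}$ is $0$ or
   $1$, and
   \[
      \pr(N_t^{(n+1)}=N_t^{(n)}+1\,|\,\cF_t^{(n)})
      \ =\ e^{-t}\,\frac{N_t^{(n)}}{n}.
   \]
\end{lemma}
\begin{proof}
   The difference is the indicator of the event $A$ that $\{n+1\}$ is a block of
   $\Pi^{(n+1)}$ throughout $[0,t]$. Consider a path $(\pi_s)_{s\le t}$ of
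   $\Pi^{(n)}$ whose number of blocks $|\pi_s|$ takes the successive values
   $n=b_0>\cdots>b_r$, $r\ge 0$. With respect to counting measure for the visited
   partitions and Lebesgue measure for the jump times, this path has density
   \[
      \exp\bigg(-\int_0^t(|\pi_s|-1)\,{\rm d}s\bigg)
      \prod_{i=1}^r\lambda(b_{i-1},b_i).
   \]
   Exactly one path of $\Pi^{(n+1)}$ in $A$ restricts to it, namely the path with
   the block $\{n+1\}$ adjoined at all times. Its density is the same expression
   with all block numbers raised by one. By (\ref{rates}),
   $\lambda(i+1,j+1)/\lambda(i,j)=j/i$, so the ratio of the second density to the
   first is
   \[
      e^{-t}\prod_{i=1}^r\frac{b_i}{b_{i-1}}\ =\ e^{-t}\,\frac{b_r}{n}.
   \]
   Integration gives $\pr(A\cap B)=\me(1_B\,e^{-t}N_t^{(n)}/n)$ for all
   $B\in\cF_t^{(n)}$.
\end{proof}

The step from $k$ to $k+1$ blocks thus has probability proportional to $k$. This
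suggests applying a function which grows by $1/k$ in that step. Define
\[
   h(k)\ :=\ \sum_{j=1}^{k-1}\frac{1}{j}\qquad\mbox{and}\qquad
   M_t^{(n)}\ :=\ e^th(N_t^{(n)})-h(n),\qquad k,n\in\nz,\ t\ge 0.
\]
The function $h$ also occurs in the spectral decomposition of
\cite{moehlepitters}, as the right eigenvector for the eigenvalue $-1$. This
corresponds to part (ii) of the next lemma.

\begin{lemma} \label{martingale}
   {\rm (i)} For each $t\ge 0$, $(M_t^{(n)})_{n\in\nz}$ is an $L^2$-bounded
   martingale with respect to $(\cF_t^{(n)})_{n\in\nz}$.

   {\rm (ii)} For each $n\in\nz$, $(M_t^{(n)})_{t\ge 0}$ is a martingale with
   respect to $(\cF_t)_{t\ge 0}$.
\end{lemma}
\begin{proof}
   (i) Put $\xi_n:=h(N_t^{(n+1)})-h(N_t^{(n)})$. Then $\xi_n=1/N_t^{(n)}$ if a
   block is added and $\xi_n=0$ otherwise, so
   $\me(\xi_n\,|\,\cF_t^{(n)})=e^{-t}/n$ by Lemma \ref{add}. Hence
   \[
      M_t^{(n+1)}-M_t^{(n)}\ =\ e^t\xi_n-\frac{1}{n}
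      \ =\ e^t\big(\xi_n-\me(\xi_n\,|\,\cF_t^{(n)})\big)
   \]
   is a martingale difference. The nonzero terms of $\xi_1,\xi_2,\ldots$ are, in
   order, $1,1/2,1/3,\ldots$. Since $M_t^{(1)}=0$ and martingale differences are
   orthogonal,
   \[
      \me\big((M_t^{(n)})^2\big)
      \ \le\ e^{2t}\,\me\bigg(\sum_{j=1}^{n-1}\xi_j^2\bigg)
      \ \le\ e^{2t}\sum_{k=1}^\infty\frac{1}{k^2}.
   \]
   (ii) By (i), $\me(M_t^{(k)})=0$, that is, $\me(h(N_t^{(k)}))=e^{-t}h(k)$ for
   all $k\in\nz$. Now (\ref{markov}) gives
   $\me(h(N_{s+t}^{(n)})\,|\,\cF_s)=e^{-t}h(N_s^{(n)})$, which is the claim.
\end{proof}

To identify the limit we need the moments of the ascending factorials
$[k]_m:=k(k+1)\cdots(k+m-1)$. They were computed in \cite{moehle} by spectral
methods, and they also follow at once from Lemma \ref{add}.

\begin{lemma} \label{mean}
   For $m\in\nz$ and $t\ge 0$,
   \[
      \me([N_t^{(n)}]_m)
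      \ =\ \frac{m!}{\Gamma(1+me^{-t})}\,\frac{\Gamma(n+me^{-t})}{\Gamma(n)}
      \ \sim\ \me(\eta_t^m)\,n^{me^{-t}},\qquad n\to\infty.
   \]
\end{lemma}
\begin{proof}
   Since $[k+1]_m-[k]_m=m[k]_m/k$, Lemma \ref{add} gives
   $\me([N_t^{(n+1)}]_m)=(1+me^{-t}/n)\,\me([N_t^{(n)}]_m)$. The equality follows
   by induction from $[N_t^{(1)}]_m=m!$, and the asymptotic relation from
   $\Gamma(n+a)/\Gamma(n)\sim n^a$.
\end{proof}

\subsection{Proof of Theorem \ref{main}} \label{proofs}
Steps 1 and 2 show that the paths converge. Steps 3 and 4 identify the limit.

\vspace{2mm}

{\bf Step 1.} (Uniform convergence of the martingales)
We apply Doob's $L^2$ inequality once in each parameter, a device which goes back
to Cairoli \cite{cairoli}. Fix $u\in\nz$ and positive integers $k\le l$. By Lemma
\ref{martingale} (ii),
\[
   S_t\ :=\ \max_{k\le n\le l}|M_t^{(n)}-M_t^{(k)}|,\qquad t\ge 0,
\]
is a maximum of absolute values of right continuous $(\cF_t)$-martingales, and
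hence a nonnegative right continuous submartingale. Doob's inequality, first in
$t$ and then, by Lemma \ref{martingale} (i), in $n$, yields
\[
   \me\Big(\sup_{t\le u}S_t^2\Big)\ \le\ 4\,\me(S_u^2)
   \ \le\ 16\,\me\big((M_u^{(l)}-M_u^{(k)})^2\big).
\]
Put $D_k:=\sup_{n\ge k}\sup_{t\le u}|M_t^{(n)}-M_t^{(k)}|$. Letting $l\to\infty$
we obtain
\[
   \me(D_k^2)\ \le\ 16\sup_{l\ge k}\me\big((M_u^{(l)}-M_u^{(k)})^2\big)
   \ \to\ 0,\qquad k\to\infty,
\]
because an $L^2$-bounded martingale converges in $L^2$. By Fatou's lemma,
$\liminf_k D_k=0$ almost surely, which means that $(M^{(n)})_{n\in\nz}$ is a Cauchy
sequence for the supremum norm on $[0,u]$. Therefore, outside a single null set,
which we discard, $M^{(n)}$ converges uniformly on every bounded interval to a
process $M$. This process is adapted to $(\cF_t)_{t\ge 0}$, and it is c\`adl\`ag
since each $M^{(n)}$ is.

\vspace{2mm}

{\bf Step 2.} (Uniform convergence of $X^{(n)}$)
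Let $\rho(k):=h(k)-\log k$, which tends to Euler's constant $\gamma$ as
$k\to\infty$. By the definition of $M_t^{(n)}$,
\[
   \log X_t^{(n)}\ =\ e^{-t}M_t^{(n)}+e^{-t}\rho(n)-\rho(N_t^{(n)}).
\]
Step 1 shows that $h(N_u^{(n)})=e^{-u}(M_u^{(n)}+h(n))\to\infty$. Thus
$\min_{t\le u}N_t^{(n)}=N_u^{(n)}\to\infty$, and $\rho(N_t^{(n)})\to\gamma$
uniformly in $t\le u$. Consequently $\log X^{(n)}\to\log X$ uniformly on $[0,u]$,
where
\[
   X_t\ :=\ \exp\big(e^{-t}M_t-\gamma(1-e^{-t})\big),\qquad t\ge 0.
\]
The process $X$ is strictly positive, adapted and c\`adl\`ag, with $X_0=1$. As each
path of $\log X$ is bounded on $[0,u]$, also $X^{(n)}\to X$ uniformly on $[0,u]$.

\vspace{2mm}

{\bf Step 3.} (The marginal distributions of $X$)
Fix $t\ge 0$ and $m\in\nz$. By Step 2, $[N_t^{(n)}]_m/n^{me^{-t}}\to X_t^m$ almost
surely. This sequence is bounded in $L^2$, by $([k]_m)^2\le[k]_{2m}$ and Lemma
\ref{mean}. So the means converge, and Lemma \ref{mean} gives
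$\me(X_t^m)=\me(\eta_t^m)$. Hence $X_t$ is distributed as $\eta_t$.

\vspace{2mm}

{\bf Step 4.} (The transition operators of $X$)
Fix $s,t\ge 0$. By Step 2, almost surely,
\[
   R_n\ :=\ \frac{N_{s+t}^{(n)}}{(N_s^{(n)})^{e^{-t}}}
   \ =\ \frac{X_{s+t}^{(n)}}{(X_s^{(n)})^{e^{-t}}}
   \ \to\ \frac{X_{s+t}}{X_s^{e^{-t}}}\ =:\ R.
\]
Let $f:E\to\rz$ be bounded and continuous. By (\ref{markov}),
$\me(f(R_n)\,|\,\cF_s)=\varphi(N_s^{(n)})$ with $\varphi(k):=\me(f(X_t^{(k)}))$.
Steps 2 and 3 show that $N_s^{(n)}\to\infty$ as $n\to\infty$ and that
$\varphi(k)\to\me(f(\eta_t))$ as $k\to\infty$. By dominated convergence,
\[
   \me(f(R)\,|\,\cF_s)\ =\ \me(f(\eta_t)).
\]
Thus $X_{s+t}=X_s^{e^{-t}}R$, where $R$ is independent of $\cF_s$ and distributed
as $\eta_t$. In other words, $X$ is a Markov process with transition operators
(\ref{semigroup}), so it is a Mittag--Leffler process.

Finally, uniform convergence on bounded intervals implies convergence in the
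Skorohod topology. Hence $X^{(n)}\to X$ in $D_E[0,\infty)$ almost surely, and
therefore in distribution.\hfill$\Box$

\end{document}
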